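\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\car}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\sA}{\mathsf A}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\I}{\mathrm I}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\title[Determinantal processes in infinite volume]{Quasi-invariance and integration by parts for determinantal and permanental processes in infinite volume}
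\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Determinantal point processes, permanental point processes, quasi-invariance, integration by parts formula, logarithmic derivative, Dirichlet forms.}

\begin{document}

\begin{abstract}
We prove an integration by parts formula, in infinite volume and in any dimension, for determinantal and permanental processes whose Hermitian kernel has locally one Sobolev derivative in each variable. Projections are allowed and no decay or algebraic structure is required. The logarithmic derivative satisfies an $L^2$ bound with the best constant. We also prove quasi-invariance under compactly supported diffeomorphisms for all quasi-analytic kernels, and closability of the canonical Dirichlet form for all kernels with more than half a derivative. Each of the three conditions is optimal in its scale. In particular, we construct a continuous projection kernel whose form is not closable, which disproves a conjecture of H.~Osada.
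\end{abstract}
\maketitle

\section{Motivations}

Determinantal and permanental processes go back to Macchi's description of fermions and bosons \cite{Macchi}. Shirai and Takahashi \cite{ST} placed them in a single family, the $\alpha$-DPPP. Given a nonnegative, locally trace class operator $K$ on $L^2(E)$, the law $\mu=\mu_{\alpha,K}$ is determined by
\begin{equation}\label{eq:laplace}
\int e^{-\int f\dd\xi}\dd\mu(\xi)=\Det\Bigl(\I+\alpha\sqrt{1-e^{-f}}\,K\sqrt{1-e^{-f}}\Bigr)^{-1/\alpha}
\end{equation}
for nonnegative $f$ with compact support. When $E$ is a domain of $\R^d$, a differential calculus for $\mu$ in the manner of \cite{AKR} rests on three properties: quasi-invariance under diffeomorphisms with compact support, integration by parts, and closability of the gradient.

Camilier and Decreusefond \cite{CD} studied them through Janossy densities, for operators with spectrum in $[0,1)$. Their integration by parts formula \cite[Theorem 10]{CD} concerns the restriction of the process to a compact set. In the permanental case, its hypothesis is checked for kernels of finite rank. Decreusefond, Flint, Privault and Torrisi \cite{DFPT} completed the determinantal argument, again on a compact set. The passage to the whole space is delicate, because $\mu$ need not have a Papangelou intensity: for the sine process, the atoms outside an interval determine the number of atoms inside.

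In infinite volume, the known results use the special form of the kernel. Following Olshanski's work in the discrete case \cite{Ol}, Bufetov \cite{Bu} proved quasi-invariance for projections with integrable kernels on $\R$. Equivalence of Palm measures, which implies quasi-invariance, is also known for the Ginibre process \cite{OS}, for Fock and Bergman spaces in one variable \cite{BQ}, and for Bergman spaces of domains carrying a nonconstant bounded holomorphic function \cite{BFQ}. Integration by parts amounts to the existence of a logarithmic derivative. H.~Osada \cite{O12} computed it for the sine and Ginibre processes, and Bufetov, Dymov and Osada \cite{BDO} did so for a class of $C^2$ integrable projection kernels on $\R$. S.~Osada \cite{SO} has recently shown that its existence suffices to construct the associated diffusion. Closability is known for the sine process \cite{Sp}, for quasi-Gibbs measures \cite{O13}, for a class of strict contractions \cite{Yoo} and for continuous kernels of trace class \cite{O04}. It is conjectured in \cite[Section 2]{O04} that it holds for every determinantal process with a continuous kernel.

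Our aim is to obtain the three properties from the local regularity of $K$ alone. Write $K(x,y)=\sum_i k_i(x)\overline{k_i(y)}$ and view $k=(k_i)$ as a map into $\ell^2$. The main result (Theorems \ref{thm:log} and \ref{thm:ipp}) is that, if $k$ is locally $H^1$, the full law $\mu_{\alpha,K}$ satisfies an integration by parts formula with a square integrable divergence. This covers every $C^2$ kernel, in any dimension. We also show that $\mu_{\alpha,K}$ is quasi-invariant if $k$ is quasi-analytic (Theorem \ref{thm:qi}). This covers, for instance, free fermions in $\R^d$ with a bounded Fermi sea and Fock spaces in several variables. Finally, the gradient is closable if $k$ is locally $H^s$ for some $s>1/2$ (Theorem \ref{thm:closable}).

For $\alpha=-1$, none of these thresholds can be lowered (Remark \ref{rem:qi}, Theorems \ref{thm:noipp} and \ref{thm:notclosable}), and the conjecture of \cite{O04} is false. Our densities and logarithmic derivatives are limits of the finite volume expressions of \cite{CD}. They are less explicit than the products and sums that \cite{Bu,BDO} obtain for integrable kernels, and \cite{Bu} does not require quasi-analyticity.

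All the positive results come from one formula of Mecke type (Theorem \ref{thm:mecke}). It says that the position of one atom, the others being frozen, is a mixture of densities $|\psi|^2$, where the random function $\psi$ has covariance $K$. Any quadratic estimate on $K$ thus passes to $\psi$. For permanental processes this is the Cox representation, as used in \cite{LL}. For determinantal processes it is inspired by the fact that conditional kernels form a martingale, due to Lyons \cite{Ly} for general discrete spaces and to Bufetov, Qiu and Shamov \cite{BQS} in the continuum. We give a direct proof by compactness.

Section \ref{sec:prelim} fixes the notation and establishes this formula. Section \ref{sec:qi} deals with quasi-invariance. Section \ref{sec:ipp} contains the integration by parts formula, its consequences and the counterexamples.

\section{Preliminaries}\label{sec:prelim}

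\subsection{Point processes}

Let $E$ be a connected open subset of $\R^d$. A \emph{window} is an open, relatively compact subset of $E$. We fix windows $\Lambda_n$ increasing to $E$. Let $\chi$ be the Polish space of locally finite counting measures on $E$, with the vague topology, and let $\xi_\Lambda$ be the restriction of $\xi\in\chi$ to $\Lambda$. The reduced Campbell measure $C$ of a point process $\mu$ is defined on $E\times\chi$ by
\[
\int u\dd C=\E\Bigl[\sum_{x\in\xi}u(x,\xi-\delta_x)\Bigr].
\]
For the Poisson process of intensity $\rho(x)\dd x$, the Mecke formula \cite[Theorem 4.1]{LP} states that $C=\rho(x)\dd x\otimes\mu$.

Let $L_\Lambda=\sum_{n\ge0}\frac1{n!}\dd x_1\cdots\dd x_n$, viewed as a measure on the finite configurations of $\Lambda$. The Janossy density $j_\Lambda$ is the density of the law of $\xi_\Lambda$ with respect to $L_\Lambda$. When it exists,
\begin{equation}\label{eq:janossy}
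\int_{\Lambda\times\chi}u(x,\eta_\Lambda)\dd C(x,\eta)=\int\!\!\int_\Lambda u(x,\eta)\,j_\Lambda(\eta+\delta_x)\dd x\dd L_\Lambda(\eta).
\end{equation}

\subsection{Kernels and covariances}

The reference measure is the Lebesgue measure. A reference measure $\rho(x)\dd x$ is handled by passing to the kernel $\sqrt{\rho(x)}K(x,y)\sqrt{\rho(y)}$, see \cite[Lemma 3]{CD}.

Let $K$ be a bounded, nonnegative operator on the complex space $L^2(E)$, whose compression $K_\Lambda$ to each window is of trace class. A \emph{factor} of $K$ is a map $k=(k_i)\in L^2_{loc}(E;\ell^2)$ such that $K$ has the kernel $\sum_ik_i(x)\overline{k_i(y)}$. One may take $k_i=K^{1/2}e_i$ for an orthonormal basis $(e_i)$. We set $K(x,x)=\|k(x)\|^2$.

\begin{Definition}
Let $\Lambda$ be a window and $k\in L^2(\Lambda;\ell^2)$. A measurable map $\psi$ from a $\sigma$-finite measure space $(\Omega,Q)$ into $L^2(\Lambda)$ has the covariance of $k$ if
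\begin{equation}\label{eq:cov}
\int|\langle\psi,g\rangle|^2\dd Q=\sum_i|\langle k_i,g\rangle|^2\quad\text{for all }g\in L^2(\Lambda).
\end{equation}
\end{Definition}

If $k$ is a factor of $K$, the right-hand side is $\langle Kg,g\rangle$. Summing \eqref{eq:cov} over an orthonormal basis shows that $\psi\in L^2(\Omega\times\Lambda)$. We always use a jointly measurable version.

\begin{Lemma}\label{lem:transfer}
Assume that $\psi$ has the covariance of $k$.
\begin{enumerate}[a)]
\item For almost every $x\in\Lambda$, $\int|\psi(x)|^2\dd Q=\|k(x)\|^2$.
\item Let $D$ be a linear differential operator with coefficients in $C^\infty(E)$ such that $Dk\in L^2(\Lambda;\ell^2)$. Then $D\psi\in L^2(\Lambda)$ $Q$-a.e., and $D\psi$ has the covariance of $Dk$.
\item For $\theta\in C_c^\infty(\Lambda)$ and $s\ge0$, $\int\|\theta\psi\|_{H^s}^2\dd Q=\sum_i\|\theta k_i\|^2_{H^s}$.
\item If $k=w\tilde k$, where $w$ is a scalar function which is nonzero a.e.\ and $\tilde k\in L^2(\Lambda;\ell^2)$, then $\psi/w$ has the covariance of $\tilde k$.
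\end{enumerate}
\end{Lemma}

\begin{proof}
For a), sum \eqref{eq:cov} over an orthonormal basis of $L^2(Y)$, where $Y$ is any Borel subset of $\Lambda$.

For b), let $r$ be the order of $D$. Orthonormalize a countable subset of $C_c^\infty(\Lambda)$ which is dense for the $C^r$ norm. This gives a basis $(e_j)$ of $L^2(\Lambda)$ with the following property: for $f\in L^2(\Lambda)$, the distribution $Df$ is in $L^2(\Lambda)$ if and only if $\sum_j|\langle f,D^*e_j\rangle|^2<\infty$, and then $Df=\sum_j\langle f,D^*e_j\rangle e_j$. Summing \eqref{eq:cov} over $g=D^*e_j$, we get $D\psi\in L^2(\Omega\times\Lambda)$. The identity \eqref{eq:cov} for $D\psi$ and $Dk$ holds for test functions $g$, hence for all $g$ by continuity.

For c), take $g(x)=\overline{\theta(x)}e^{ip\cdot x}$ and integrate against $(1+|p|^2)^s\dd p$.

For d), point a) gives $\psi/w\in L^2(\Omega\times\Lambda)$. The required identity holds whenever $g/\overline w\in L^2(\Lambda)$, and such $g$ are dense.
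\end{proof}

\begin{Definition}
The operator $K$ is of class $\HH^s$ if $\sum_i\|\theta k_i\|_{H^s}^2<\infty$ for all $\theta\in C_c^\infty(E)$. If $K$ is of class $\HH^1$, we set $\tau(x)=\sum_i|\nabla k_i(x)|^2$.
\end{Definition}

By Lemma \ref{lem:transfer}, with $Q$ a counting measure, these notions do not depend on the factor. If the kernel is continuous, its reproducing kernel Hilbert space provides a factor with
\[
\|k(x)-k(y)\|^2=K(x,x)+K(y,y)-2\Re K(x,y).
\]
If this quantity is locally $O(|x-y|^a)$ with $0<a\le2$, then $K$ is of class $\HH^s$ for $s<a/2$. If the kernel is $C^{2r}$, this factor is $C^r$ and
\begin{equation}\label{eq:rkhs}
\|\partial^\gamma k(x)\|^2=\partial_x^\gamma\partial_y^\gamma K(x,y)\big|_{y=x}\quad\text{for }|\gamma|\le r.
\end{equation}
In particular a $C^2$ kernel is of class $\HH^1$, with $\tau(x)=\nabla_x\cdot\nabla_yK(x,y)|_{y=x}$.

\subsection{Determinantal-permanental point processes}\label{sec:dppp}

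The next hypothesis is the usual condition for the existence of $\mu_{\alpha,K}$, see \cite{ST,HKPV}.

\begin{hyp}\label{hyp:K}
The operator $K$ is bounded, nonnegative and locally of trace class. For some integer $m\ge1$, one of the following holds:
\begin{enumerate}[i)]
\item $\alpha=-1/m$ and $K\le m\I$;
\item $\alpha=1/m$;
\item $\alpha=2/m$ and the kernel of $K$ is real.
\end{enumerate}
\end{hyp}

By \eqref{eq:laplace}, $\mu$ is the law of a sum $\xi^1+\dots+\xi^m$ of independent \emph{layers}, each of law $\mu_{m\alpha,K/m}$. We use the following descriptions of a layer \cite{ST,HKPV}.

If $\alpha>0$, a layer is a Poisson process with random intensity $|X(x)|^2\dd x$, where $X=m^{-1/2}\sum_i\zeta_ik_i$. The $\zeta_i$ are independent standard Gaussian variables, complex in case ii). In case iii), both the $\zeta_i$ and the $k_i$ are real.

If $\alpha<0$, let $W$ be a window, and let $(\varphi_i)$ be orthonormal eigenfunctions of $K_W/m$ for its nonzero eigenvalues $\lambda_i\in(0,1]$. Form a finite random set $\II$ by keeping each index $i$ independently with probability $\lambda_i$. Given $\II$, the layer has $n=|\II|$ atoms in $W$, with joint density $|\Psi_\II|^2$, where
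\[
\Psi_\II(x_1,\dots,x_n)=\frac1{\sqrt{n!}}\det\bigl(\varphi_i(x_j)\bigr)_{i\in\II,\,1\le j\le n}.
\]

It follows that Janossy densities exist in every window. When $\I+\alpha K_\Lambda$ is invertible, $j_\Lambda(\xi)$ is proportional to the $\alpha$-determinant $\det_\alpha J_{\Lambda,\alpha}(\xi)$ used in \cite{CD}, where $J_{\Lambda,\alpha}=(\I+\alpha K_\Lambda)^{-1}K_\Lambda$.

\begin{Theorem}\label{thm:mecke}
Assume Hypothesis \ref{hyp:K}, and let $\Lambda$ be a window. There exist a finite measure space $(\Omega,Q)$ and measurable maps $\psi:\Omega\to L^2(\Lambda)$ and $\eta:\Omega\to\chi$ such that $\psi$ has the covariance of $k$ and, for all measurable $u\ge0$,
\begin{equation}\label{eq:mecke}
\int_{\Lambda\times\chi}u\dd C=\int_\Omega\int_\Lambda u(x,\eta)\,|\psi(x)|^2\dd x\dd Q.
\end{equation}
If $\alpha>0$, one can take for $Q$ a probability and for $\psi$ a centered Gaussian field.
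\end{Theorem}

\begin{proof}
Let $\alpha>0$. Given the fields $X_1,\dots,X_m$ of the layers, $\xi$ is Poisson with intensity $\sum_l|X_l|^2$. By the Mecke formula and symmetry, \eqref{eq:mecke} holds with $\psi=\sqrt mX_1$ and $\eta=\xi$.

Let $\alpha=-1/m$. If $(\psi,\eta)$ is suitable for the first layer, then by symmetry $(\sqrt m\,\psi,\eta+\xi^2+\dots+\xi^m)$, defined on the product space, is suitable for $\mu$. We may thus assume $\alpha=-1$.

We first treat $\xi_W$, for a window $W\supset\Lambda$. Let $\Omega_W$ be the set of pairs $(\II,y)$ with $\II$ finite and nonempty and $y\in W^{|\II|-1}$. Give it the measure $Q_W=|\II|\,\PP(\II)\dd y$, and put
\[
\psi=\Psi_\II(\cdot,y)|_\Lambda,\qquad\eta=\sum_j\delta_{y_j}.
\]
Since $|\Psi_\II|^2$ is symmetric, \eqref{eq:mecke} holds for the Campbell measure of $\xi_W$. Expanding the determinant gives
\[
\Psi_\II(x,y)=|\II|^{-1/2}\sum_{i\in\II}\pm\varphi_i(x)\Psi_{\II\setminus\{i\}}(y),
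\]
and the functions $\Psi_{\II\setminus\{i\}}$ are orthonormal. Hence, for $g\in L^2(\Lambda)$,
\[
\int|\langle\psi,g\rangle|^2\dd Q_W=\E\sum_{i\in\II}|\langle\varphi_i,g\rangle|^2=\langle Kg,g\rangle.
\]
Let $\mathbb S$ be the unit sphere of $L^2(\Lambda)$, with the norm topology. Let $\nu_W$ be the image of $\|\psi\|^2Q_W$ under $(\psi/\|\psi\|,\eta)$. This measure on $\mathbb S\times\chi$ has mass $\trace K_\Lambda$. Under it, the coordinate maps, again denoted $\psi$ and $\eta$, have the two properties just proved.

We claim that the sequence $(\nu_{\Lambda_n})$ is tight. Let $\Pi_r$ be the projection on the first $r$ vectors of an orthonormal basis of $L^2(\Lambda)$. Then
\[
\int\|\psi-\Pi_r\psi\|^2\dd\nu_W=\trace\bigl((\I-\Pi_r)K_\Lambda\bigr),
\]
whatever $W$ is. Given $\varepsilon>0$, choose $r_l$ so that this is at most $\varepsilon8^{-l}$. The set of $\psi\in\mathbb S$ with $\|\psi-\Pi_{r_l}\psi\|\le2^{-l}$ for all $l\ge1$ is compact. Its complement has measure at most $\varepsilon$ by the Markov inequality. The second marginal of $\nu_{\Lambda_n}$ is the image of the finite measure $C(\Lambda\times\cdot)$ under $\eta\mapsto\eta_{\Lambda_n}$. These images converge weakly, so they are tight as well.

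Let $Q$ be a weak limit point of $(\nu_{\Lambda_n})$ on $\Omega=\mathbb S\times\chi$. The function $|\langle\psi,g\rangle|^2$ is bounded and continuous on $\Omega$, so \eqref{eq:cov} holds for $Q$. The same is true of $h(\eta)\int_\Lambda f|\psi|^2\dd x$, for $f$ bounded and measurable and $h$ bounded and continuous. Since $h(\eta_{\Lambda_n})\to h(\eta)$, we obtain \eqref{eq:mecke} for $u=f\otimes h$. Such functions determine finite measures on $\Lambda\times\chi$.
\end{proof}

\section{Quasi-invariance}\label{sec:qi}

Let $\Diff_0(E)$ be the group of diffeomorphisms of $E$ which are the identity outside a compact set. It acts on $\chi$ atom by atom, and $\phi^*\mu$ denotes the image of $\mu$ under $\phi$.

Let $(M_n)$ be a positive, nondecreasing, log-convex sequence. Consider the smooth functions on an interval such that $|f^{(n)}|\le c^{n+1}M_n$ for some $c$ and all $n$. The Denjoy--Carleman theorem \cite[Section 1.3]{Ho} says that, if
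\begin{equation}\label{eq:DC}
\sum_nM_n/M_{n+1}=\infty,
\end{equation}
such a function is zero as soon as it vanishes at one point with all its derivatives. If \eqref{eq:DC} fails, the class contains a nonzero function with compact support.

\begin{hyp}\label{hyp:qa}
If $\alpha>0$, then $K(x,x)>0$ a.e. If $\alpha<0$, then $K$ has a factor $k=w\tilde k$, where $w$ is a measurable scalar function, nonzero a.e., and $\tilde k\in C^\infty(E;\ell^2)$. Moreover, there is a sequence $(M_n)$ as above satisfying \eqref{eq:DC} such that, on each window, for some $c\ge1$,
\[
\|\partial^\gamma\tilde k(x)\|\le c^{|\gamma|+1}M_{|\gamma|}\quad\text{for all multi-indices }\gamma.
\]
\end{hyp}

By \eqref{eq:rkhs} and the Cauchy estimates, the condition for $\alpha<0$ holds with $M_n=n!$ for any real-analytic kernel, taken with respect to any reference measure $\rho(x)\dd x$ with $\rho>0$ a.e. No regularity of $\rho$ is needed.

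\begin{Lemma}\label{lem:zero}
Assume Hypotheses \ref{hyp:K} and \ref{hyp:qa}. Let $\Lambda$ be a connected window and let $\psi$ be given by Theorem \ref{thm:mecke}. Then, $Q$-a.e., either $\psi=0$ in $L^2(\Lambda)$ or $\psi(x)\ne0$ for almost every $x\in\Lambda$.
\end{Lemma}

\begin{proof}
If $\alpha>0$, then $\psi(x)$ is a nondegenerate Gaussian variable for almost every $x$, and Fubini's theorem applies.

Let $\alpha<0$ and $f=\psi/w$. By Lemma \ref{lem:transfer},
\[
\int\sum_\gamma\frac{\|\partial^\gamma f\|^2_{L^2(\Lambda)}}{(2c)^{2|\gamma|}M_{|\gamma|}^2}\dd Q\le c^2|\Lambda|\sum_\gamma4^{-|\gamma|}<\infty.
\]
Fix a point of $\Omega$ where the series converges. By the Sobolev embedding, $f$ is smooth, and on each compact subset of $\Lambda$ we have $|\partial^\gamma f|\le c'(2c)^{|\gamma|}M_{|\gamma|+d}$ with $c'$ independent of $\gamma$. The sequence $(M_{n+d})$ still satisfies \eqref{eq:DC}. Consider the closed set of points at which $f$ and all its derivatives vanish. The Denjoy--Carleman theorem, applied on segments, shows that it is open. It is therefore empty unless $f=0$. When it is empty, each zero of $f$ belongs to a set $\{g=0,\nabla g\ne0\}$, where $g$ is the real or imaginary part of some $\partial^\gamma f$. These countably many hypersurfaces have measure zero.
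\end{proof}

The next proof moves the atoms one at a time. It is close to the way quasi-invariance is deduced from the equivalence of Palm measures in \cite{Bu}.

\begin{Theorem}\label{thm:qi}
Assume Hypotheses \ref{hyp:K} and \ref{hyp:qa}.
\begin{enumerate}[a)]
\item Let $\Lambda$ be a connected window. Given $\xi_{E\setminus\Lambda}$ and $\xi(\Lambda)=n$, the law of the randomly ordered atoms of $\xi_\Lambda$ is almost surely equivalent to the Lebesgue measure on $\Lambda^n$.
\item For every $\phi\in\Diff_0(E)$, the measures $\phi^*\mu$ and $\mu$ are equivalent. Moreover, almost surely and in $L^1(\mu)$,
\begin{equation}\label{eq:RN}
\frac{\dd\phi^*\mu}{\dd\mu}(\xi)=\lim_{n\to\infty}\frac{j_{\Lambda_n}(\phi^{-1}(\xi_{\Lambda_n}))}{j_{\Lambda_n}(\xi_{\Lambda_n})}\prod_{x\in\xi}|\Jac\phi^{-1}(x)|.
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix $n\ge1$. Restrict $\mu$ to $\{\xi(\Lambda)=n\}$ and order the atoms in $\Lambda$ uniformly at random. Let $\pi$ be the resulting distribution of $(x_1,\dots,x_n,\xi_{E\setminus\Lambda})$. Let $T_i$ be the Markov kernel which replaces $x_i$ by an independent uniform point of $\Lambda$.

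For a Borel set $N\subset\Lambda^n\times\chi$, let $u(x,\eta)$ be the number of orderings $(x_2,\dots,x_n)$ of $\eta_\Lambda$ such that $(x,x_2,\dots,x_n,\eta_{E\setminus\Lambda})\in N$, with $u=0$ if $\eta(\Lambda)\ne n-1$. By \eqref{eq:mecke},
\begin{align*}
n!\,\pi(N)&=\int_\Omega\int_\Lambda u(x,\eta)|\psi(x)|^2\dd x\dd Q,\\
n!\,(\pi T_1)(N)&=\frac1{|\Lambda|}\int_\Omega\|\psi\|^2\int_\Lambda u(x,\eta)\dd x\dd Q.
\end{align*}
By Lemma \ref{lem:zero}, these two quantities vanish together. Thus $\pi T_1$ is equivalent to $\pi$, and by symmetry so is each $\pi T_i$. A Markov kernel maps equivalent measures to equivalent measures, so $\pi$ is equivalent to $\pi T_1\cdots T_n$. The latter is the product of the uniform law on $\Lambda^n$ and the last marginal of $\pi$. This proves a).

Choose a connected window $\Lambda$ outside which $\phi$ is the identity. Then $\phi$ preserves $\xi(\Lambda)$, $\xi_{E\setminus\Lambda}$ and the null sets of $\Lambda^n$. Hence a) implies that $\phi^*\mu$ and $\mu$ are equivalent. If $\Lambda_n\supset\Lambda$, a change of variables shows that the Janossy density of $\phi^*\mu$ in $\Lambda_n$ is $j_{\Lambda_n}(\phi^{-1}(\xi))\prod_{x\in\xi}|\Jac\phi^{-1}(x)|$. The $n$-th term in \eqref{eq:RN} is therefore the conditional expectation of $\dd\phi^*\mu/\dd\mu$ given $\xi_{\Lambda_n}$. We conclude by martingale convergence.
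\end{proof}

\begin{Remark}\label{rem:qi}
Condition \eqref{eq:DC} cannot be weakened. If it fails, let $g\ne0$ belong to the corresponding class on $E=\R$, with support in a bounded interval $B$. Take $\alpha=-1$ and $k=w\,(1,g)$, where $w(x)=\varepsilon e^{-x^2}$. For small $\varepsilon$, $K$ is smooth, of rank two and of norm less than one, and $K(x,x)>0$ everywhere. Its second correlation function is $w(x)^2w(y)^2|g(x)-g(y)|^2$. So $\xi$ has at most one atom outside $B$. If $B'$ is a bounded open interval disjoint from $B$, then with positive probability $\xi$ has an atom in each of $B$ and $B'$. Hence $\phi^*\mu$ is not absolutely continuous with respect to $\mu$ when $\phi(B\cup B')\cap B=\emptyset$.

In particular, \cite[Theorem 8]{CD} needs an additional hypothesis. That its proof tacitly uses the positivity of Janossy densities was noted in \cite{DFPT}.
\end{Remark}

\section{Integration by parts formula}\label{sec:ipp}

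In view of Remark \ref{rem:qi}, we do not differentiate \eqref{eq:RN}. We integrate by parts directly in \eqref{eq:mecke}, which requires much less regularity.

For a function $F$ on $\chi$, let $\nabla F(x,\eta)$ be the gradient at $x$ of $y\mapsto F(\eta+\delta_y)$, when it exists. For a vector field $v\in C_c^\infty(E;\R^d)$, set
\[
\nabla_vF(\xi)=\sum_{x\in\xi}v(x)\cdot\nabla F(x,\xi-\delta_x).
\]
A \emph{cylindrical} function is a function $F(\xi)=f(\int h_1\dd\xi,\dots,\int h_N\dd\xi)$ with real $f\in C_b^\infty(\R^N)$ and $h_i\in C_c^\infty(E)$. For such $F$, $\nabla_vF$ is the derivative of $F$ along the flow of $v$.

\subsection{The logarithmic derivative}

Let $\mathcal T$ be the set of bounded Borel functions $u(x,\eta)$ which are $C^1$ in $x$ with bounded gradient, and which vanish for $x$ outside some compact set. The following notion comes from \cite{O12}, where a smaller class of test functions is used.

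\begin{Definition}
A logarithmic derivative of $\mu$ is a map $\beta:E\times\chi\to\R^d$, $C$-integrable on $\Lambda\times\chi$ for each window $\Lambda$, such that
\begin{equation}\label{eq:log}
\int\nabla_xu\dd C=-\int u\,\beta\dd C\quad\text{for all }u\in\mathcal T.
\end{equation}
\end{Definition}

Taking $u=g(x)h(\eta)$ shows that $\beta$ is unique.

\begin{hyp}\label{hyp:H1}
The operator $K$ is of class $\HH^1$.
\end{hyp}

\begin{Theorem}\label{thm:log}
Assume Hypotheses \ref{hyp:K} and \ref{hyp:H1}. Then $\mu$ has a logarithmic derivative $\beta$, and for every Borel set $Y\subset E$,
\begin{equation}\label{eq:fisher}
\int_{Y\times\chi}|\beta|^2\dd C\le4\int_Y\tau(x)\dd x.
\end{equation}
Moreover, for each window $\Lambda$, almost everywhere and in $L^2(\Lambda\times\chi,C)$,
\begin{equation}\label{eq:betalim}
\beta(x,\eta)=\lim_{n\to\infty}\frac{\nabla_x\,j_{\Lambda_n}(\eta_{\Lambda_n}+\delta_x)}{j_{\Lambda_n}(\eta_{\Lambda_n}+\delta_x)},
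\end{equation}
where the gradients are weak gradients.
\end{Theorem}

\begin{proof}
Fix a window $\Lambda$ and apply Theorem \ref{thm:mecke}. By Lemma \ref{lem:transfer}, $\psi\in H^1(\Lambda)$ $Q$-a.e., and $\int|\nabla\psi(x)|^2\dd Q=\tau(x)$ for almost every $x$. Put $b=2\Re(\nabla\psi/\psi)$ where $\psi\ne0$, and $b=0$ elsewhere. Then $|\psi|^2\in W^{1,1}(\Lambda)$ and
\[
\nabla|\psi|^2=b\,|\psi|^2,\qquad|b|^2|\psi|^2\le4|\nabla\psi|^2.
\]
Consider the finite measure $\widehat C=|\psi(x)|^2\dd x\dd Q$ on $\Lambda\times\Omega$. By \eqref{eq:mecke}, its image under $(x,\eta)$ is the restriction of $C$ to $\Lambda\times\chi$. We have $b\in L^2(\widehat C)$. Let $\beta(x,\eta)$ be the conditional expectation of $b$ given $(x,\eta)$ under $\widehat C$. Jensen's inequality gives \eqref{eq:fisher} for $Y\subset\Lambda$. If $u\in\mathcal T$ vanishes for $x$ outside a compact subset of $\Lambda$, then
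\[
\int\nabla_xu\dd C=\int_\Omega\int_\Lambda\nabla_xu(x,\eta)|\psi(x)|^2\dd x\dd Q=-\int u\,b\dd\widehat C=-\int u\,\beta\dd C.
\]
By uniqueness, the functions $\beta$ built on two windows agree over their intersection. This proves \eqref{eq:log} and \eqref{eq:fisher}.

Let $\beta_n$ be the conditional expectation of $\beta$ given $(x,\eta_{\Lambda_n})$, under the restriction of $C$ to $\Lambda_n\times\chi$. Apply \eqref{eq:log} to $u=g(x)h(\eta_{\Lambda_n})$, with $g\in C_c^\infty(\Lambda_n)$ and $h$ bounded. By \eqref{eq:janossy}, for $L_{\Lambda_n}$-almost every $\eta$,
\[
\int_{\Lambda_n}\bigl(\nabla g(x)+g(x)\beta_n(x,\eta)\bigr)\,j_{\Lambda_n}(\eta+\delta_x)\dd x=0.
\]
Let $g$ run over a countable set which is dense for the $C^1$ norm. We find that $x\mapsto j_{\Lambda_n}(\eta+\delta_x)$ is in $W^{1,1}(\Lambda_n)$ for almost every $\eta$, and that $\beta_n$ is the ratio in \eqref{eq:betalim}. On $\Lambda\times\chi$, as soon as $\Lambda_n\supset\Lambda$, the $\beta_n$ are the conditional expectations of the square integrable function $\beta$ along a filtration which generates the Borel $\sigma$-field. Hence they converge to $\beta$.
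\end{proof}

\subsection{Cylindrical functions}

For $v\in C_c^\infty(E;\R^d)$, define
\[
B_v(\xi)=\sum_{x\in\xi}\bigl(\dv v(x)+v(x)\cdot\beta(x,\xi-\delta_x)\bigr).
\]
This variable is integrable by Theorem \ref{thm:log}. To bound it in $L^2$, we use the operator $A_v=v\cdot\nabla+\frac12\dv v$. For $f\in H^1_{loc}(E)$, it satisfies
\begin{equation}\label{eq:A}
\dv(v|f|^2)=2\Re(\overline f\,A_vf),\qquad\text{hence}\qquad\Re\langle A_vf,f\rangle=0.
\end{equation}
We write $\|A_vk\|^2=\sum_i\|A_vk_i\|_{L^2}^2$. The next lemma follows the principle that classical Fisher information is bounded by quantum Fisher information \cite{BC}.

\begin{Lemma}\label{lem:score}
Assume Hypotheses \ref{hyp:K} and \ref{hyp:H1}. For every cylindrical $F$,
\[
|\E[\nabla_vF]|\le2\,\|A_vk\|\,\|F\|_{L^2(\mu)}.
\]
\end{Lemma}

\begin{proof}
Let $W$ be a window containing the supports of $v$ and of the functions $h_i$ which define $F$. For one layer $\xi^l$, we construct a variable $S_l$, depending only on $\xi_W^l$ and on the corresponding field $X$ or set $\II$, such that
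\begin{equation}\label{eq:score}
\E[\nabla_vG(\xi^l)]=-\E[G(\xi^l)S_l],\qquad\E[S_l^2]\le\frac4m\|A_vk\|^2,
\end{equation}
for every cylindrical $G$ built from functions supported in $W$.

Let $\alpha>0$. By Lemma \ref{lem:transfer}, $X\in H^1(W)$ and $\E\|A_vX\|^2=\|A_vk\|^2/m$. Put $s=2\Re(A_vX/X)$ where $X\neq0$, $s=0$ elsewhere, and $S_l=\int s\dd\xi^l$. By \eqref{eq:A}, $s|X|^2=\dv(v|X|^2)$. Conditionally on $X$, the Mecke formula and an integration by parts in $x$ give the identity in \eqref{eq:score}. Since $\int s|X|^2\dd x=0$, we also have
\[
\E[S_l^2\,|\,X]=\int s^2|X|^2\dd x\le4\|A_vX\|^2.
\]

Let $\alpha<0$. The map $i\mapsto\sqrt m\,\varphi_i$, with mass $\lambda_i$ at $i$, has the covariance of $k$ on $W$. Hence $\varphi_i\in H^1(W)$ and $\sum_i\lambda_i\|A_v\varphi_i\|^2=\|A_vk\|^2/m$. Fix $\II$. Let $f_i$ be the component of $A_v\varphi_i$ orthogonal to all $\varphi_j$, $j\in\II$. Let $\Psi^i$ be the determinant $\Psi_\II$ with $\varphi_i$ replaced by $f_i$, and let $\Psi'=\sum_{i\in\II}\Psi^i$. The $\Psi^i$ are mutually orthogonal with $\|\Psi^i\|=\|f_i\|$, so $\|\Psi'\|^2\le\sum_{i\in\II}\|A_v\varphi_i\|^2$. Writing $A_v^{(j)}$ for $A_v$ acting on $x_j$, multilinearity gives
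\[
\sum_jA_v^{(j)}\Psi_\II=\Bigl(\sum_{i\in\II}\langle A_v\varphi_i,\varphi_i\rangle\Bigr)\Psi_\II+\Psi'.
\]
The coefficient of $\Psi_\II$ is purely imaginary by \eqref{eq:A}. Therefore
\[
\sum_j\dv_{x_j}\bigl(v(x_j)|\Psi_\II|^2\bigr)=2\Re\bigl(\overline{\Psi_\II}\,\Psi'\bigr).
\]
Let $S_l$ be the symmetric function $2\Re(\Psi'/\Psi_\II)$ evaluated at the atoms of $\xi_W^l$. An integration by parts on $W^{|\II|}$ gives the identity in \eqref{eq:score}. The bound follows from $\E[S_l^2\,|\,\II]\le4\|\Psi'\|^2$.

In both cases the $S_l$ are independent, and they are centered (take $G=1$). Now $F(\xi^1+\dots+\xi^m)$ is cylindrical in each layer when the others are frozen, and $\nabla_vF$ is the sum of the $m$ partial derivatives. Thus $\E[\nabla_vF]=-\E[F\sum_lS_l]$, and the Cauchy--Schwarz inequality concludes.
\end{proof}

This leads to the main formula.

\begin{Theorem}\label{thm:ipp}
Assume Hypotheses \ref{hyp:K} and \ref{hyp:H1}. For all cylindrical $F$ and $G$ and all $v\in C_c^\infty(E;\R^d)$,
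\begin{equation}\label{eq:ipp}
\int_\chi G\,\nabla_vF\dd\mu_{\alpha,K}=-\int_\chi F\,\nabla_vG\dd\mu_{\alpha,K}-\int_\chi FG\,B_v\dd\mu_{\alpha,K},
\end{equation}
and
\begin{equation}\label{eq:Bv}
\int_\chi B_v^2\dd\mu_{\alpha,K}\le4\int_E\Bigl\|v\cdot\nabla k+\tfrac12(\dv v)\,k\Bigr\|_{\ell^2}^2\dd x.
\end{equation}
\end{Theorem}

\begin{proof}
Each coordinate of $v(x)F(\eta+\delta_x)$ belongs to $\mathcal T$. By \eqref{eq:log},
\[
\E[\nabla_vF]=\int v\cdot\nabla F\dd C=-\int F(\eta+\delta_x)\,(\dv v+v\cdot\beta)\dd C=-\E[FB_v].
\]
Replacing $F$ by $FG$ gives \eqref{eq:ipp}. By Lemma \ref{lem:score} and the Riesz theorem, there is $B'\in L^2(\mu)$ of norm at most $2\|A_vk\|$ such that $\E[F(B_v-B')]=0$ for all cylindrical $F$. These functions form an algebra of bounded functions which contains the constants and generates the Borel $\sigma$-field of $\chi$. By the monotone class theorem, $B_v=B'$.
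\end{proof}

\begin{Remark}
The constant $4$ is optimal. Let $\alpha=-1$ and $K(x,y)=g(x)g(y)$, with $g>0$ in $H^1_{loc}$ and $\|g\|_{L^2}\le1$. There is at most one atom and $\beta=2\nabla g/g$, so \eqref{eq:fisher} and \eqref{eq:Bv} are equalities.
\end{Remark}

\subsection{Consequences}

S.~Osada \cite[Theorems 2.2 and 2.3, Remark 4]{SO} proved the conclusion of the next statement for any point process on $\R^d$ which has a logarithmic derivative and whose mean number of atoms in $\{|x|<R\}$ is $O(e^{cR^2})$ for some $c$. Theorem \ref{thm:log} supplies the first of these assumptions.

\begin{Corollary}
Let $E=\R^d$. Assume Hypotheses \ref{hyp:K} and \ref{hyp:H1}, and that $\int_{|x|<R}K(x,x)\dd x=O(e^{cR^2})$ for some $c$. Then there is a conservative $\mu$-reversible diffusion on $\chi$ which, from quasi-every initial configuration, is the unlabeled version of a weak solution of
\[
\dd X_t^i=\dd B_t^i+\frac12\,\beta\Bigl(X_t^i,\sum_{j\ne i}\delta_{X_t^j}\Bigr)\dd t,
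\]
where the $B^i$ are independent Brownian motions.
\end{Corollary}

Closability holds under a weaker condition than Hypothesis \ref{hyp:H1}. Let $\mathcal D$ be the set of Borel functions $F\in L^2(\mu)$ such that $x\mapsto F(\eta+\delta_x)$ is $C^1$ for all $\eta$ and
\[
\mathcal E(F,F)=\int|\nabla F|^2\dd C<\infty.
\]
It contains the domain of local smooth functions used in \cite{O04}, which in turn contains the cylindrical functions. Theorem \ref{thm:mecke} reduces closability to the classical argument for a continuous weight on a line \cite[Section II.2]{MR}.

\begin{Theorem}\label{thm:closable}
Assume Hypothesis \ref{hyp:K}, and that $K$ is of class $\HH^s$ for some $s>1/2$. Then $(\mathcal E,\mathcal D)$ is closable in $L^2(\mu)$.
\end{Theorem}

\begin{proof}
Let $F_n\to0$ in $L^2(\mu)$ and $\nabla F_n\to\Theta$ in $L^2(C;\R^d)$. We show that the first coordinate $\Theta_1$ vanishes, the others being similar. Passing to a subsequence, we may assume that $F_n\to0$ almost surely and that $\sum_n\|\nabla F_n-\Theta\|^2_{L^2(C)}<\infty$. Then $u_n(x,\eta)=F_n(\eta+\delta_x)$ tends to zero $C$-a.e.

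Let $Y$ be a closed cube contained in a window $\Lambda$, and apply Theorem \ref{thm:mecke}. Take $\theta\in C_c^\infty(\Lambda)$ equal to $1$ on $Y$. By Lemma \ref{lem:transfer}, $Q$-a.e.,
\[
\theta\psi\in H^s(\R^d)\subset L^2(\R^{d-1};H^s(\R)).
\]
By \eqref{eq:mecke} and Fubini's theorem, the following facts hold $Q$-a.e., on almost every segment of $Y$ parallel to the first axis:
\begin{itemize}
\item $\psi$ has a continuous version on the segment, since $s>1/2$;
\item $u_n\to0$ at almost every point where $\psi\ne0$;
\item $\int|\partial_1u_n-\Theta_1|^2|\psi|^2\dd x_1\to0$.
\end{itemize}
On a compact subinterval of the open set $\{\psi\ne0\}$, $|\psi|$ is bounded below. For almost all $a<b$ in this subinterval, we thus have
\[
\int_a^b\Theta_1\dd x_1=\lim_n\bigl(u_n(b)-u_n(a)\bigr)=0.
\]
So $\Theta_1\psi=0$ a.e.\ on the segment. By \eqref{eq:mecke}, $\Theta_1=0$ $C$-a.e.\ on $Y\times\chi$. Countably many such cubes cover $E$.
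\end{proof}

\subsection{Optimality of the exponents}

In this part $E=\R$ and $\alpha=-1$. We build projections for which the distant atoms select a random density for an atom near the origin. This density can be much rougher than the kernel.

Let $U=(-1,2)$ and let $\theta\in C_c^\infty(U)$ be real and equal to $1$ on $[0,1]$. A \emph{site} is a pair $\sigma=(n,j)$ with $n\ge1$ and $1\le j\le8^n$. The sites with first coordinate $n$ form \emph{block} $n$. Give each site its own interval $U_\sigma=(r,r+1)$, with $r\ge2$ an integer, and a real function $b_\sigma\in C_c^\infty(U_\sigma)$ of norm one in $L^2$. The data of the construction are real functions $g_{n,j}\in C_c^\infty(U)$ such that, for some $c$,
\begin{equation}\label{eq:g}
\|g_{n,j}\|_{L^2}^2\le c\,8^{-n}.
\end{equation}
Let $(e_\sigma)$ be the canonical basis of the space $\ell^2$ over the sites. Define $\Phi:\ell^2\to L^2(U)$ and $T:\ell^2\to L^2(\R)$ by
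\[
\Phi e_{n,j}=\tfrac12\car_{\{n=1\}}\,\theta-2^{-n}g_{n,j},\qquad Te_\sigma=\Phi e_\sigma+b_\sigma.
\]
By \eqref{eq:g}, $\Phi$ is Hilbert--Schmidt. Moreover $T^*T=\I+\Phi^*\Phi$.

Let $Z_n$ be the space of vectors supported in block $n$ whose coordinates sum to zero. Let $a$ be the unit vector with coordinates $a_{n,j}=4^{-n}$. Let $P$ be the orthogonal projection on $V=\mathbf Ca\oplus\bigoplus_nZ_n$. We take for $K$ the orthogonal projection on the closed space $TV$, that is,
\begin{equation}\label{eq:KR}
K=TRT^*,\qquad R=P(\I+P\Phi^*\Phi P)^{-1}P.
\end{equation}
For bounded $\Lambda$, the operator $\car_\Lambda T$ is Hilbert--Schmidt, so $K$ is locally of trace class. It has the real factor
\[
k(x)=R^{1/2}t(x),\qquad t(x)=(Te_\sigma(x))_\sigma.
\]
Since $R$ is bounded, $k$ inherits continuity and local Sobolev regularity from $t$.

The compression of $K$ to $U_\sigma$ has rank at most one, so $U_\sigma$ contains at most one atom. Let $\sA_N$ be the event that $U$ contains exactly one atom and that, in each block $n\le N$, exactly one interval $U_{n,j}$ is empty. Let $\sA=\bigcap_N\sA_N$. On these events, $x$ denotes the atom in $U$ and $\omega_n$ the index of the empty interval of block $n$. Let $\PP$ be the law under which the $\omega_n$ are independent and uniform.

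\begin{Lemma}\label{lem:steer}
There is $\kappa>0$ such that the image under $(x,\omega)$ of the restriction of $\mu_{-1,K}$ to $\sA$ is
\[
\kappa\,f_\omega(x)^2\dd x\dd\PP(\omega),\qquad\text{where }f_\omega=\theta-\sum_{n\ge1}g_{n,\omega_n}.
\]
\end{Lemma}

\begin{proof}
Let $a^N$ be the restriction of $a$ to the first $N$ blocks, so that $\|a^N\|^2=1-2^{-N}$. Let $V_N=\mathbf Ca^N\oplus\bigoplus_{n\le N}Z_n$. Define $P_N$, $R_N$, $K_N$ as above with $V_N$ in place of $V$, and let $\mu_N=\mu_{-1,K_N}$. Since $P_N\to P$ strongly, $P_N\Phi^*\Phi P_N\to P\Phi^*\Phi P$ in trace norm and $R_N\to R$ strongly. Hence $K_N\to K$ locally in trace norm. By \eqref{eq:laplace}, the joint law of the numbers of atoms in finitely many bounded Borel sets converges.

We first compute $\mu_N$ on $\sA_N$. This process has exactly $\dim V_N=1+\sum_{n\le N}(8^n-1)$ atoms. For any basis $(c^i)$ of $V_N$, its Janossy density is $|\det(Tc^i(x_l))|^2$ divided by the Gram determinant of $(Tc^i)$. Fix $\omega_1,\dots,\omega_N$. Take the basis made of real orthonormal bases of the $Z_n$ and of the vector
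\[
c^\omega=\sum_{n\le N}2^ne_{n,\omega_n}\in a^N+\bigoplus_{n\le N}Z_n.
\]
The Gram determinant does not change if $c^\omega$ is replaced by $a^N$. It is thus equal to
\[
\kappa_N^{-1}:=(1-2^{-N})\Det(\I+P_N\Phi^*\Phi P_N),
\]
and $\kappa_N$ tends to $\kappa=\Det(\I+P\Phi^*\Phi P)^{-1}>0$.

The function $Tc^\omega$ vanishes on the occupied intervals $U_\sigma$, and on $U$ it equals $f_\omega^N=\theta-\sum_{n\le N}g_{n,\omega_n}$. So, up to sign, $\det(Tc^i(x_l))$ is the product of $f^N_\omega(x)$, of the values of the $b_\sigma$ at the other atoms, and of one minor for each block. The minor of block $n$ is obtained by deleting the coordinate $\omega_n$ from the basis of $Z_n$. Its square is $8^{-n}$, as one sees by completing this basis into an orthogonal matrix with the constant unit vector of the block. Integrating out the atoms in the $U_\sigma$, we find that under $\mu_N$, on $\sA_N$,
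\begin{equation}\label{eq:finiteN}
(x,\omega_1,\dots,\omega_N)\quad\text{has distribution}\quad\kappa_N\,f_\omega^N(x)^2\dd x\dd\PP(\omega).
\end{equation}

Next we bound the probability that a block $n\le N$ does not have exactly one empty interval. Under $\mu_N$, its number of atoms is a sum of independent Bernoulli variables. Their parameters $r_1\ge\dots\ge r_{8^n}$ are the eigenvalues of the compression of $R_N$ to the block. We have
\[
P_N-P_N\Phi^*\Phi P_N\le R_N\le P_N.
\]
Take the trace of the first inequality over $Z_n$, and test the second on the constant unit vector of the block. By the variational principle for eigenvalues,
\[
\sum_{i<8^n}(1-r_i)\le\|\Phi|_{Z_n}\|_{HS}^2,\qquad r_{8^n}\le\frac{2^{-n}}{1-2^{-N}}\le2^{1-n}.
\]
The probability in question is therefore at most $\varepsilon_n=\|\Phi|_{Z_n}\|_{HS}^2+2^{1-n}$. This bound is summable and does not depend on $N$.

Let $\Gamma$ be an event which prescribes $\omega_1,\dots,\omega_q$ and requires $x$ to lie in a given Borel set. For $N\ge L\ge q$,
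\[
0\le\mu_N(\sA_L\cap\Gamma)-\mu_N(\sA_N\cap\Gamma)\le\sum_{n>L}\varepsilon_n.
\]
As $N\to\infty$, the first probability tends to $\mu(\sA_L\cap\Gamma)$. By \eqref{eq:g}, $f^N_\omega\to f_\omega$ in $L^2(U)$, uniformly in $\omega$. So, by \eqref{eq:finiteN}, the second tends to $\kappa\int_\Gamma f_\omega^2\dd x\dd\PP$. It remains to let $L\to\infty$.
\end{proof}

On a compact set, \cite{CD} works with kernels which are $C^1$, a condition which does not imply Hypothesis \ref{hyp:H1}. In the generality of Theorem \ref{thm:log}, that condition is not enough.

\begin{Theorem}\label{thm:noipp}
There is a projection on $L^2(\R)$ with a real $C^1$ kernel, of class $\HH^s$ for every $s<1$, whose determinantal process has no logarithmic derivative.
\end{Theorem}

\begin{proof}
Let $p_n=4^{n^2}$, $h_n(x)=p_n^{-1}\theta(x)\cos(2\pi p_nx)$ and $g_{n,j}=(-1)^jh_n$. Then \eqref{eq:g} holds. Let $z_n\in Z_n$ be the unit vector with coordinates $(-1)^j8^{-n/2}$. We have $\Phi z_n=-2^{n/2}h_n$ and
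\[
t(x)=t^0(x)-\sum_n2^{n/2}h_n(x)z_n,
\]
where $t^0$ is smooth and has, locally, finitely many nonzero coordinates. Since $\|h_n\|_{H^s}=O(p_n^{s-1})$, $K$ is of class $\HH^s$ for $s<1$. From \eqref{eq:KR} we get $R=P-P\Phi^*(\I+\Phi P\Phi^*)^{-1}\Phi P$, so that
\[
K(x,y)=\langle Pt(x),t(y)\rangle-\bigl\langle(\I+\Phi P\Phi^*)^{-1}\Phi Pt(x),\Phi Pt(y)\bigr\rangle.
\]
Up to smooth terms, $\langle Pt(x),t(y)\rangle$ equals $\sum_n2^nh_n(x)h_n(y)$, and the $L^2(U)$-valued map $\Phi Pt(x)$ equals $\sum_n2^nh_n(x)h_n$. Both series converge in $C^1$, because $\sum_n2^n\|h_n\|_{C^1}\|h_n\|_\infty<\infty$. Thus the kernel is $C^1$.

Suppose that $\beta$ exists. Let $\sA'$ be the set of configurations with no atom in $U$ and exactly one empty interval in each block. Apply \eqref{eq:log} to $u=g(x)h(\omega)\car_{\sA'}(\eta)$, with $g\in C_c^\infty(U)$ and $h$ bounded. By Lemma \ref{lem:steer} and the argument used for \eqref{eq:betalim}, $f_\omega^2\in W^{1,1}(U)$ for almost every $\omega$. On $[0,1]$,
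\[
f_\omega(x)=1-\sum_n(-1)^{\omega_n}p_n^{-1}\cos(2\pi p_nx)\ge\tfrac12.
\]
So $f_\omega$ would be absolutely continuous on $[0,1]$. Its derivative would have a Fourier coefficient of modulus $\pi$ at each frequency $p_n$, against the Riemann--Lebesgue lemma.
\end{proof}

The last result shows that the exponent of Theorem \ref{thm:closable} is optimal, even among continuous kernels. It disproves the conjecture of \cite[Section 2]{O04}.

\begin{Theorem}\label{thm:notclosable}
There is a projection on $L^2(\R)$ with a real continuous kernel, of class $\HH^{1/2}$, such that $\mathcal E$ is not closable in $L^2(\mu_{-1,K})$ on the cylindrical functions, nor on any larger domain.
\end{Theorem}

\begin{proof}
Let $\Delta\subset[0,1]$ be a compact, nowhere dense set of positive measure which contains $0$ and $1$. Let $O_n$, $n\ge1$, be the components of $[0,1]\setminus\Delta$. Choose $g_{n,j}\in C_c^\infty(O_n)$ with pairwise disjoint supports, such that $0\le g_{n,j}\le1$, $g_{n,j}=1$ on a closed interval $Y_{n,j}$ of positive length, and
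\[
\|g_{n,j}\|_{H^{1/2}}^2\le8^{-n}.
\]
This is possible because points have zero $H^{1/2}$ capacity: take traces on the line of smooth logarithmic cutoffs in the plane, whose $H^1(\R^2)$ norm is arbitrarily small. Then \eqref{eq:g} holds and $K$ is of class $\HH^{1/2}$. For $x\in U$ and $n\ge2$, the part of $t(x)$ in block $n$ has norm at most $2^{-n}$, since the supports are disjoint. Hence $t$ is continuous, and so is the kernel.

We have $f_\omega=1$ on $\Delta$ and $f_\omega=0$ on each $Y_{n,\omega_n}$. By Lemma \ref{lem:steer}, the function
\[
\Theta(y,\eta)=\car_\Delta(y)\,\car_{\sA}(\eta+\delta_y)
\]
satisfies $\|\Theta\|_{L^2(C)}^2=\kappa|\Delta|>0$. Moreover, on $\sA$, the atom $x$ almost surely avoids all the intervals $Y_{n,\omega_n}$.

For $L\ge1$, let $u_{L,\omega}$ be the Lipschitz function on $U$ defined as follows. It vanishes to the left of $0$. On each $Y_{n,\omega_n}$ with $n\le L$, it is affine and equals $0$ at the right endpoint. Elsewhere its derivative is $\car_\Delta$. Then $0\le u_{L,\omega}\le d_L$, where $d_L$ is the largest length of a component of $[0,1]\setminus\bigcup_{n\le L}O_n$. Since $\Delta$ is nowhere dense, $d_L\to0$. Hence
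\[
F_L=\car_{\sA}\,u_{L,\omega}(x)\longrightarrow0\quad\text{in }L^2(\mu).
\]
Let $\mathcal G$ be the closure of $\{(F,\nabla F):F\text{ cylindrical}\}$ in $L^2(\mu)\times L^2(C)$. We show that $(F_L,\Theta)\in\mathcal G$ for every $L$. This gives $(0,\Theta)\in\mathcal G$ and proves the theorem.

In each of the intervals $U$ and $U_\sigma$, the atoms almost surely lie in a fixed compact subset, the support of $\theta$ or of $b_\sigma$. The number of atoms in such an interval is thus almost surely $\int h\dd\xi$, for a test function $h$ whose derivative vanishes at every atom. Let $\Gamma$ be an event prescribing finitely many of these numbers, among them $\xi(U)=1$, and let $u\in C_c^\infty(U)$. It follows that there is a cylindrical $F$ such that, almost everywhere,
\[
F(\xi)=\car_\Gamma(\xi)\int u\dd\xi,\qquad\nabla F(y,\eta)=\car_\Gamma(\eta+\delta_y)\,u'(y).
\]
Take for $\Gamma$ the part of $\sA_N$ on which $\omega_1,\dots,\omega_L$ have given values, and let $N\to\infty$. Then let $u$ tend to $u_{L,\omega}$ uniformly on the support of $\theta$, with derivatives which stay bounded and converge a.e.\ there. Finally, sum over the values of $\omega_1,\dots,\omega_L$. By dominated convergence, $\mathcal G$ contains the pair formed by $F_L$ and
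\[
\car_U(y)\,\car_{\sA}(\eta+\delta_y)\,u'_{L,\omega}(y).
\]
Since $x$ avoids the intervals $Y_{n,\omega_n}$, this function equals $\Theta$ $C$-a.e.
\end{proof}

\end{document}
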